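\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\braket}[1]{\langle #1 \rangle}
\newcommand{\Oracle}{\mathcal{O}}
\newcommand{\FS}{\textsc{Fourier Sampling}}

\title{A Short Proof of the Quantum Supremacy Tsirelson Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Measuring a Haar-random $n$-qubit state earns an expected linear cross-entropy score of about $2$. The quantum supremacy Tsirelson inequality (Kretschmer, 2021) says that a score of $2+\eps$ takes $\Omega(2^{n/4}\eps^{5/4}/n)$ quantum queries, whether the state comes from a canonical state preparation oracle or from a Haar-random unitary.

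We give a proof, about a page long, that covers both oracles at once and yields the stronger bound $\Omega(2^{n/4}\eps^{1/4})$. Conditioned on the ideal probability $x$ of a string, the chance that the algorithm outputs that string is a bounded low-degree polynomial in $x$. Markov's inequality for polynomials makes it nearly affine near $0$, and an affine function that is nonnegative at $0$ cannot beat honest sampling. The same argument applies to Fourier sampling circuits.
\end{abstract}

\section{Introduction}

Random circuit sampling experiments, starting with Google's \cite{AAB19}, have been graded by the \emph{Linear Cross-Entropy Benchmark}. A device receives an $n$-qubit circuit $C$ and returns a string $z$, for which it earns the score $2^n|\braket{z|C|0^n}|^2$. We use Kretschmer's formulation \cite{Kre21} of the task of scoring well, which adapts that of Aaronson and Gunn \cite{AG19}.

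\begin{problem}[$b$-XHOG]
Given access to a circuit $C$ drawn from a known distribution, produce a string whose score is at least $b$ in expectation over both $C$ and the algorithm's own randomness.
\end{problem}

A blind guess achieves $b=1$. When $C\ket{0^n}$ is Haar-random, running $C$ once and measuring achieves $b\approx 2$. Aaronson asked whether an efficient quantum algorithm can do noticeably better, and Kretschmer \cite{Kre21} answered in the negative for black box access to $C$. His \emph{quantum supremacy Tsirelson inequality} states that $(2+\eps)$-XHOG needs $\Omega(2^{n/4}\eps^{5/4}/n)$ queries, both for the canonical oracle that prepares a Haar-random state and for a Haar-random unitary. He also gave an algorithm that reaches $2+\Omega(1)$ with $O(2^{n/3})$ queries.

The original proof is a chain of three simulations. A Haar-random unitary is approximately simulated with the canonical oracle. The canonical oracle is approximately simulated with resource states, by a theorem of Ambainis, Rosmanis, and Unruh \cite{ARU14}. The resource states are dephased and simulated with classical samples. The proof then analyzes collisions among those samples under a Dirichlet prior.

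Recently, Bhateja, Esmaili, and Mantri \cite{BEM26} found a different proof, which gives the optimal bound $\Omega(2^{n/3})$ for constant $\eps$. They expand the algorithm's state in Dirichlet orthogonal polynomials, define a progress measure from the expansion, and bound its growth under each query.

In this work, we show that Kretschmer's theorem follows from the first-order Taylor expansion of a polynomial in one variable. No simulation or progress measure is needed.

\subsection{Our Results}

Our main result is an explicit form of the inequality.

\begin{theorem}[Short version of Theorem~\ref{thm:main}]
\label{thm:intro}
For either oracle, a $T$-query quantum algorithm can solve $b$-XHOG only if $b\le 2+384\,T^4/2^n$. Hence $(2+\eps)$-XHOG needs $\Omega(2^{n/4}\eps^{1/4})$ queries.
\end{theorem}

This implies both parts of Kretschmer's main theorem \cite[Theorems 17 and 20]{Kre21}, for every $\eps>0$. It does not recover the exponent $n/3$ of \cite{BEM26}, and the two results are incomparable. Their bound on the excess score is $O(T^{3/2}/2^{n/2}+T^3/2^n)$, with a further $O(Tn/2^{n/2})$ for a Haar-random unitary. Ours is smaller when $T=o(2^{n/5})$, and in particular for polynomially many queries.

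The method also applies to \FS\ circuits, for which honest sampling scores $3-2/2^n$.

\begin{theorem}[Short version of Theorem~\ref{thm:fourier}]
For \FS\ circuits, a $T$-query quantum algorithm can solve $b$-XHOG only if $b\le 3-2/2^n+256\,T^2(T-1)^2/2^n$.
\end{theorem}

The case $T=1$ is the remaining lower bound of \cite{Kre21}, proved there by linear programming duality. A bound for general $T$, again incomparable with ours, appears in \cite{BEM26}.

\subsection{Our Techniques}

Fix a string $z$, and let $P_z(x)$ be the probability that the algorithm outputs $z$, given that the ideal probability of $z$ is $x$. Guessing has $P_z(x)=2^{-n}$, and honest sampling has $P_z(x)=x$. An affine $P_z$ is a linear combination of these two. It could improve on honest sampling only by giving guessing a negative weight, which is ruled out by $P_z(0)\ge0$. So any advantage must come from the curvature of $P_z$. We show that $P_z$ is a polynomial of degree at most $2T$ that is bounded on $[0,1]$, which limits its second derivative to $O(T^4)$. Since $x$ is typically of order $2^{-n}$, this is too little curvature to matter until $T^4$ approaches $2^n$.

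The ingredients have long histories. The polynomial method is due to Beals et al.\ \cite{BBCMW01}, and She and Yuen \cite{SY23} develop it for unitary oracles. Symmetrizing \cite{MP69} and then applying Markov's inequality is the strategy of Nisan and Szegedy \cite{NS94}. Using boundedness to control the expansion of a polynomial near $0$ is familiar from the work of Zhandry \cite{Zha12} and of Chen, Garza-Vargas, Tropp, and van Handel \cite{CGTH24}.

Closer to our problem, Bassirian et al.\ \cite{BBFGT26} condition on the magnitude of one Fourier coefficient to analyze a related distinguishing task. Kretschmer \cite[Section 6]{Kre21} himself proposed the polynomial method with phase averaging, which led him to a linear program over polynomials in all $2^n$ ideal probabilities. His one-query dual solution is supported where a Fourier coefficient vanishes, which corresponds to our use of $P_z(0)\ge0$. Our contribution is the observation that one variable per output string suffices.

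\section{Preliminaries}

\subsection{Notation}

Let $N=2^n$ with $n\ge1$. For $z\in\{0,1\}^n$, we write $X_z=|\braket{z|\psi}|^2$ for the ideal probability of $z$, where $\ket{\psi}$ is the random state that the circuit prepares. We write $Z$ for the algorithm's output. Thus the algorithm solves $b$-XHOG exactly when $N\E[X_Z]\ge b$.

\subsection{Oracles for Quantum States}
\label{sec:oracles}

An oracle is a unitary that is drawn once, before the algorithm starts. Each query applies the oracle or its inverse, possibly with a control, and all other computation is free. The two oracles of \cite{Kre21} are the following.
\begin{enumerate}
\item The \emph{canonical state preparation oracle} is
\[
\Oracle_\psi=I-(\ket{\psi}-\ket{\bot})(\bra{\psi}-\bra{\bot}),
\]
where $\ket{\psi}\in\mathbb{C}^N$ is Haar-random and $\ket{\bot}$ is a fixed unit vector orthogonal to $\mathbb{C}^N$.
\item The \emph{Haar-random oracle} is a Haar-random $N\times N$ unitary $U$. Here $\ket{\psi}=U\ket{0^n}$.
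\end{enumerate}
In both cases $\ket{\psi}$ is distributed as a normalized complex Gaussian vector. So $X_z$ has the $\mathrm{Beta}(1,N-1)$ distribution, whose tail and moments are
\begin{equation}
\label{eq:beta}
\Pr[X_z>x]=(1-x)^{N-1}\quad(0\le x\le1),
\qquad
\E[X_z^k]=\frac{k!}{N(N+1)\cdots(N+k-1)}.
\end{equation}

\subsection{Other Useful Facts}

The main proof uses two standard facts about polynomials.

\begin{fact}[\cite{BBCMW01,SY23}]
\label{fact:poly}
The probability that a $T$-query algorithm outputs a given string is a polynomial of degree at most $2T$ in the entries of the oracle and their complex conjugates.
\end{fact}

\begin{proof}
Defer all measurements. A query raises the degree of the amplitudes by at most one, and other gates do not raise it. A probability is a sum of squared moduli of amplitudes.
\end{proof}

\begin{fact}[Markov's inequality; see \cite{Che66}]
\label{fact:markov}
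A real polynomial $P$ of degree at most $d$ satisfies
\[
\max_{[u,v]}|P'|\le\frac{2d^2}{v-u}\max_{[u,v]}|P|
\]
on every interval $[u,v]$.
\end{fact}

\section{State Preparation Oracles}

In this section we prove Theorem~\ref{thm:intro}, using two lemmas. The first reduces the algorithm to one univariate polynomial per output string.

\begin{lemma}
\label{lem:sym}
Fix a string $z$ and an algorithm that makes $T$ queries to either oracle of Section~\ref{sec:oracles}. There is a polynomial $P_z:[0,1]\to[0,1]$ of degree at most $2T$ such that
\[
\Pr[Z=z\mid X_z]=P_z(X_z).
\]
\end{lemma}

\begin{proof}
We sample the oracle starting from the value $X_z=x$. Independently choose a Haar-random $n$-qubit state $\ket{\varphi}$ orthogonal to $\ket{z}$ and uniform angles $s,t\in[0,2\pi)$, and set
\[
\ket{\psi}=\alpha\ket{z}+\beta\ket{\varphi},
\qquad \alpha=e^{is}\sqrt{x},
\qquad \beta=e^{it}\sqrt{1-x}.
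\]
This is the distribution of a Haar-random state given $X_z=x$, by invariance under the unitaries that preserve the line through $\ket{z}$. It determines $\Oracle_\psi$.

For the Haar-random oracle, take $U=GVW$. Here $W$ is an independent Haar-random element of the group of unitaries fixing $\ket{0^n}$, and $V$ is a unitary that depends only on $\ket{\varphi}$ and sends $\ket{0^n}$ to $\ket{\varphi}$. The unitary $G$ acts by
\[
G\ket{\varphi}=\alpha\ket{z}+\beta\ket{\varphi},
\qquad
G\ket{z}=\bar\beta\ket{z}-\bar\alpha\ket{\varphi},
\]
and fixes all vectors orthogonal to $\ket{z}$ and $\ket{\varphi}$. Given $G$ and $V$, the factor $W$ makes $U$ uniform among the unitaries with first column $\ket{\psi}$, so $U$ has the required distribution.

Now fix $\ket{\varphi}$ and $W$. The entries of either oracle are polynomials of degree at most $2$ in $\alpha,\bar\alpha,\beta,\bar\beta$. By Fact~\ref{fact:poly}, the probability of outputting $z$ has degree at most $4T$ in these four variables. Averaging over $s$ and $t$ removes every monomial except those of the form
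\[
|\alpha|^{2j}|\beta|^{2k}=x^j(1-x)^k,\qquad j+k\le 2T.
\]
What remains is a polynomial in $x$ of degree at most $2T$, whose value at every $x\in[0,1]$ is a probability. Both properties survive averaging over $\ket{\varphi}$ and $W$, which gives $P_z$.
\end{proof}

The second lemma bounds how far such a polynomial can bias the output toward large values of $X_z$. In our applications, $N\mu$ will be the score of honest sampling.

\begin{lemma}
\label{lem:taylor}
Let $X$ be a random variable in $[0,1]$ with $\E[X]>0$, and let $\mu=\E[X^2]/\E[X]$. Let $P$ be a real polynomial of degree at most $d$ with $P(0)\ge0$ and $|P|\le1$ on $[0,1]$. Then
\[
\E[(X-\mu)P(X)]\le 4d^2(d-1)^2\E[X^3].
\]
\end{lemma}

\begin{proof}
Two applications of Fact~\ref{fact:markov} give $|P''|\le K:=4d^2(d-1)^2$ on $[0,1]$. Therefore
\begin{align}
\E[(X-\mu)P(X)]
&\le P(0)\E[X-\mu]+P'(0)\E[(X-\mu)X]+\tfrac{K}{2}\E\bigl[|X-\mu|X^2\bigr]\label{eq:t1}\\
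&\le \tfrac{K}{2}\bigl(\E[X^3]+\mu\E[X^2]\bigr)\label{eq:t2}\\
&\le K\E[X^3].\label{eq:t3}
\end{align}
Here, \eqref{eq:t1} is Taylor's theorem at $0$. Its first term is at most $0$, since $P(0)\ge0$ and $\mu\ge\E[X]$, and its second term vanishes by the choice of $\mu$. Together with $|X-\mu|\le X+\mu$, this gives \eqref{eq:t2}. Lastly, \eqref{eq:t3} is the Cauchy--Schwarz inequality $\E[X^2]^2\le\E[X]\E[X^3]$.
\end{proof}

The main theorem follows by summing over $z$.

\begin{theorem}
\label{thm:main}
If a quantum algorithm solves $b$-XHOG with $T$ queries to the canonical state preparation oracle or to the Haar-random oracle, then
\[
b\le\frac{2N}{N+1}+\frac{384\,T^4}{N}.
\]
Consequently, for every $\eps>0$, any algorithm for $(2+\eps)$-XHOG has
\[
T\ge\frac{2^{n/4}\eps^{1/4}}{5}\ge\frac{2^{n/4}\eps^{5/4}}{10n}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:beta}, every $X_z$ has $\mu=2/(N+1)$ and $\E[X_z^3]\le 6/N^3$. So
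\begin{align}
\E[X_Z]-\frac{2}{N+1}
&=\sum_z\E\bigl[(X_z-\mu)\,\mathbf{1}[Z=z]\bigr]\label{eq:m1}\\
&=\sum_z\E\bigl[(X_z-\mu)P_z(X_z)\bigr]\label{eq:m2}\\
&\le N\cdot4(2T)^4\cdot\frac{6}{N^3},\label{eq:m3}
\end{align}
where \eqref{eq:m1} splits according to the output; \eqref{eq:m2} conditions on $X_z$ and uses Lemma~\ref{lem:sym}; and \eqref{eq:m3} is Lemma~\ref{lem:taylor} with $d=2T$. Multiplying by $N$ proves the bound on $b$. Taking $b=2+\eps$ gives $T\ge(\eps N/384)^{1/4}\ge(\eps N)^{1/4}/5$.

The last inequality, which serves only to match the form in \cite{Kre21}, amounts to $\eps\le2n$. This holds for every attainable $\eps$, because \eqref{eq:beta} and a union bound give
\[
2+\eps\le N\E\Bigl[\max_zX_z\Bigr]
\le N\int_0^\infty\min\bigl\{1,Ne^{-(N-1)x}\bigr\}\,dx
=\frac{N(1+\ln N)}{N-1}\le2+2n.\qedhere
\]
\end{proof}

\section{Fourier Sampling Circuits}

In this section we give a second application of Lemma~\ref{lem:taylor}. The oracle is now $U_f\ket{y}=f(y)\ket{y}$ for a uniformly random $f:\{0,1\}^n\to\{-1,1\}$, and the \FS\ circuit prepares $\ket{\psi}=H^{\otimes n}U_fH^{\otimes n}\ket{0^n}$. Thus $X_z=\hat f(z)^2$, where
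\[
\hat f(z)=\frac1N\sum_y f(y)(-1)^{y\cdot z}
\]
is the mean of $N$ independent uniform signs. It takes values in the grid $\Gamma=\{-1,-1+2/N,\ldots,1\}$, which contains $0$. Classical symmetrization takes the place of Lemma~\ref{lem:sym}.

\begin{fact}[\cite{MP69}]
\label{fact:mp}
For every real polynomial $p$ of degree at most $d$ on $\{-1,1\}^N$, there is a univariate real polynomial $r$ of degree at most $d$ such that, for each $s\in\Gamma$, the average of $p$ over the points with coordinate mean $s$ is $r(s)$.
\end{fact}

\begin{theorem}
\label{thm:fourier}
If a quantum algorithm solves $b$-XHOG for \FS\ circuits with $T$ queries, then
\[
b\le3-\frac2N+\frac{256\,T^2(T-1)^2}{N}.
\]
\end{theorem}

\begin{proof}
If $T\ge2$ and $8T^2>N$, then $b\le N\le64T^4/N\le256T^2(T-1)^2/N$. We may therefore assume that $T\le1$ or $8T^2\le N$.

Apply Facts~\ref{fact:poly} and~\ref{fact:mp} in the variables $f(y)(-1)^{y\cdot z}$. They give a polynomial $r_z$ of degree at most $2T$ with $r_z(s)=\Pr[Z=z\mid\hat f(z)=s]$ on $\Gamma$. Define $P_z$, of degree at most $T$, by $P_z(s^2)=(r_z(s)+r_z(-s))/2$. Since $\hat f(z)$ is symmetric about $0$, we have $\Pr[Z=z\mid X_z]=P_z(X_z)$. In particular $P_z(s^2)\in[0,1]$ on $\Gamma$, and so $P_z(0)\ge0$.

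We claim that $M:=\max_{[0,1]}|P_z|\le2$. If $T\le1$, then $P_z$ is affine, and it suffices to look at $s=0$ and $s=1$. Otherwise we use the standard argument of \cite{EZ64,RC66}. Every point of $[-1,1]$ is within $1/N$ of $\Gamma$, so Fact~\ref{fact:markov} applied to $s\mapsto P_z(s^2)$ gives $M\le1+4T^2M/N\le1+M/2$.

A product of independent uniform signs, with repetitions, has mean $1$ if its factors can be matched into identical pairs, and mean $0$ otherwise. Counting such products gives
\[
\E[X_z]=\frac1N,\qquad
\E[X_z^2]=\frac{3N^2-2N}{N^4},\qquad
\E[X_z^3]\le\frac{15}{N^3}.
\]
Hence $N\mu=3-2/N$. Applying Lemma~\ref{lem:taylor} to $P_z/2$ with $d=T$, we obtain
\[
b-N\mu\le N\sum_z\E\bigl[(X_z-\mu)P_z(X_z)\bigr]\le\frac{120\,T^2(T-1)^2}{N}.\qedhere
\]
\end{proof}

\section{Discussion}

Our proof of Theorem~\ref{thm:main} retains only the degree and the range of each $P_z$. This information cannot give a Taylor remainder better than $O(T^4x^2)$: the function $\sin^4(T\arcsin\sqrt{x})$ is a polynomial of degree $2T$ that maps $[0,1]$ into itself, and its lowest-order term is $T^4x^2$. Reaching the optimal exponent of \cite{BEM26} by this route would take some further property of the polynomials that come from algorithms. It would be interesting to find such a property with a proof as short as that of Lemma~\ref{lem:sym}.

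\begin{thebibliography}{99}

\bibitem{AG19}
S.~Aaronson and S.~Gunn.
On the classical hardness of spoofing linear cross-entropy benchmarking.
arXiv:1910.12085, 2019.

\bibitem{ARU14}
A.~Ambainis, A.~Rosmanis, and D.~Unruh.
Quantum attacks on classical proof systems: The hardness of quantum rewinding.
In \emph{Proceedings of FOCS}, 2014.

\bibitem{AAB19}
F.~Arute et al.
Quantum supremacy using a programmable superconducting processor.
\emph{Nature}, 574:505--510, 2019.

\bibitem{BBFGT26}
R.~Bassirian, A.~Bouland, B.~Fefferman, S.~Gunn, and A.~Tal.
On certified randomness from Fourier sampling or random circuit sampling.
\emph{Quantum}, 10:2002, 2026. arXiv:2111.14846.

\bibitem{BBCMW01}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf.
Quantum lower bounds by polynomials.
\emph{Journal of the ACM}, 48(4):778--797, 2001.

\bibitem{BEM26}
K.~Bhateja, M.~Esmaili, and A.~Mantri.
Tight query lower bounds for quantum sampling, with an application to certified randomness.
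arXiv:2610.06721, 2026.

\bibitem{CGTH24}
C.-F.~Chen, J.~Garza-Vargas, J.~A.~Tropp, and R.~van~Handel.
A new approach to strong convergence.
arXiv:2405.16026, 2024.

\bibitem{Che66}
E.~W.~Cheney.
\emph{Introduction to Approximation Theory}.
McGraw-Hill, 1966.

\bibitem{EZ64}
H.~Ehlich and K.~Zeller.
Schwankung von Polynomen zwischen Gitterpunkten.
\emph{Mathematische Zeitschrift}, 86:41--44, 1964.

\bibitem{Kre21}
W.~Kretschmer.
The quantum supremacy Tsirelson inequality.
\emph{Quantum}, 5:560, 2021. arXiv:2008.08721.

\bibitem{MP69}
M.~Minsky and S.~Papert.
\emph{Perceptrons}.
MIT Press, 1969.

\bibitem{NS94}
N.~Nisan and M.~Szegedy.
On the degree of Boolean functions as real polynomials.
\emph{Computational Complexity}, 4:301--313, 1994.

\bibitem{RC66}
T.~J.~Rivlin and E.~W.~Cheney.
A comparison of uniform approximations on an interval and a finite subset thereof.
\emph{SIAM Journal on Numerical Analysis}, 3(2):311--320, 1966.

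\bibitem{SY23}
A.~She and H.~Yuen.
Unitary property testing lower bounds by polynomials.
In \emph{Proceedings of ITCS}, 2023. arXiv:2210.05885.

\bibitem{Zha12}
M.~Zhandry.
How to construct quantum random functions.
In \emph{Proceedings of FOCS}, 2012.

\end{thebibliography}

\end{document}
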